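\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Att}{\mathsf{Att}}
\newcommand{\RC}{\mathsf{RC}}
\newcommand{\Bif}{\operatorname{Bif}}
\newcommand{\Bifr}{\operatorname{Bif}_{\rm rec}}
\newcommand{\Diff}{\operatorname{Diff}^1}
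\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\smin}{\smallsetminus}

\title{Attractor sheaves in dynamics:\\ cohomology and the size of the bifurcation set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cohomology of the attractor sheaf of a parametrized dynamical system is identified with the cohomology of the space of its recurrent components. The bifurcation criterion of Dowling, Kalies and Vandervorst is then sharpened in both hypothesis and conclusion. We characterize the pairs of parameter spaces for which it holds, and we show that on a manifold a nonzero class of degree $k$ forces a bifurcation set of positive $(k-1)$-dimensional Hausdorff measure. The exponent is optimal. With $n$ parameters, the corresponding bound for covering dimension holds exactly when $k\le 1$ or $k=n$. We also remove the extra hypotheses from the Conjugacy Invariance Theorem, and prove that for generic families of surface diffeomorphisms the cohomology detects precisely the loss of $\Omega$-stability.
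\end{abstract}

\section{Introduction}

The attractors of a dynamical system on a compact space form a bounded distributive lattice, which determines the splitting of the system into recurrent and gradient-like parts, cf.\ \cite{Conley,KMV}. Each attractor survives small perturbations, but the lattice as a whole does not. In a family of systems one would like to use this failure to find bifurcations and to say how many there are.

Montgomery \cite{Mont} described the continuation of isolated invariant sets by an \'etal\'e space. Dowling, Kalies and Vandervorst \cite{DKV} did the same for lattices of attractors. Passing to Boolean rings, they attach to a family $\phi$ over a parameter space $\Lambda$ a sheaf $\cA^\phi$, the \emph{attractor sheaf}, and they prove two general results about it. The first is that conjugate families on compact metric spaces have homeomorphic \'etal\'e spaces, provided the conjugacy matches connected components uniformly in the parameter \cite[Thm.\ 8.7]{DKV}. The second is a bifurcation criterion \cite[Thm.\ 9.14]{DKV}. Suppose that $\Lambda$ is contractible and locally contractible, and that $\phi$ is stable on a deformation retract $\Lambda'$. If $H^k(\Lambda,\Lambda';\cA^\phi)\ne0$ for some $k$, then $\Lambda\smin\Lambda'$ contains at least one bifurcation point.

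Kalies and Vandervorst \cite{KV} have since identified the spectrum of the attractor lattice of a single system with its space of recurrent components, and Kalies and Wehbe \cite{KW} have applied the sheaf to skew products. To our knowledge the two results above have not been improved. In this paper we determine what the cohomology measures, for which pairs the criterion holds, how large a bifurcation set it forces, and to what extent it can be reversed.

Section \ref{sec:sheaf} carries out the duality of \cite{KV} in families. The recurrent components of all members of $\phi$ form a space $\cC(\phi)$ with a projection $p\colon\cC(\phi)\to\Lambda$. For scalar equations with finitely many equilibria it is the usual bifurcation diagram.

\medskip\noindent\textbf{Theorem} (cf.\ Thms.\ \ref{thm:structure} and \ref{thm:CIT}).
\emph{Let the phase space be compact Hausdorff and let $\Lambda'\subset\Lambda$ be arbitrary. Then $\cA^\phi\cong p_*\Z_2$ and
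\[
H^*(\Lambda,\Lambda';\cA^\phi)\cong H^*\bigl(\cC(\phi),p^{-1}(\Lambda');\Z_2\bigr).
\]
Two families have isomorphic sheaves of attractor lattices if and only if their ordered spaces $\cC$ are isomorphic over $\Lambda$. In particular this holds for conjugate families.}
\medskip

Section \ref{sec:bif} contains the main result. Call $(\Lambda,\Lambda')$ \emph{acyclic in degree $k$} if $H^k(\Lambda,\Lambda';\cL)=0$ for every locally constant sheaf $\cL$ of $\Z_2$-vector spaces. This holds in all degrees if the inclusion of $\Lambda'$ is a homotopy equivalence. We write $\Bif(\phi)$ for the set of bifurcation points, $\cH^s$ for Hausdorff measure and $\dim$ for covering dimension.

\medskip\noindent\textbf{Theorem} (cf.\ Thms.\ \ref{thm:main} and \ref{thm:necessary}).
\emph{Let $(\Lambda,\Lambda')$ be acyclic in degree $k$ and suppose that $H^k(\Lambda,\Lambda';\cA^\phi)\neq0$. Then $\Bif(\phi)\ne\emptyset$. If $\Lambda$ is an $n$-manifold, $\Lambda'$ is closed and $k\geq1$, then
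\[
\cH^{k-1}\bigl(\Bif(\phi)\bigr)>0,\qquad\text{and}\qquad \dim\Bif(\phi)\ge n-1\ \text{ if }k=n .
\]
Conversely, if such a pair fails to be acyclic in some degree, then it carries a family with $H^*(\Lambda,\Lambda';\cA^\phi)\ne0$ and no bifurcation point.}
\medskip

For bifurcation from a trivial branch, characteristic classes give lower bounds for the \emph{covering} dimension of the bifurcation set, cf.\ \cite{Pej,SW}. One might therefore expect that $\dim\Bif(\phi)\ge k-1$, which would be stronger than our bound. Section \ref{sec:examples} shows that the exponent $k-1$ is optimal and that this expectation is false whenever $2\le k\le n-1$.

\medskip\noindent\textbf{Theorem} (cf.\ Prop.\ \ref{prop:sphere} and Thm.\ \ref{thm:wild}).
\emph{Let $\Lambda$ be a closed $n$-ball and $\Lambda'$ a point of its boundary.
\begin{enumerate}
\item[(i)] For $1\le k\le n$ there is a polynomial family of flows on an interval such that $H^k(\Lambda,\Lambda';\cA^\phi)\ne0$ and $\Bif(\phi)$ is a round $(k-1)$-sphere.
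\item[(ii)] For $n\ge3$ there is a $C^\infty$ family of flows on a sphere such that $H^k(\Lambda,\Lambda';\cA^\phi)\ne0$ for all $1\le k\le n-1$ and $\Bif(\phi)$ is a Cantor set.
\end{enumerate}}
\medskip

The Cantor set is wild. Its construction follows Bing \cite{Bing} and Blankinship \cite{Blank}. For a finite covering of $S^3$ branched over a wild Cantor set see \cite[Ex.\ 2.40]{Brun}.

Section \ref{sec:converse} treats the converse. The sheaf cannot see every bifurcation: the family of circle rotations has a constant attractor sheaf and is nowhere stable. It sees exactly the points near which $p$ is not a trivial bundle. In low dimensions these points have a classical description.

\medskip\noindent\textbf{Theorem} (cf.\ Prop.\ \ref{prop:local} and Thm.\ \ref{thm:generic}).
\emph{Let $M$ be a circle or a closed surface and $\Lambda$ a compact manifold of positive dimension. For a residual set of $\phi\in C(\Lambda,\Diff(M))$ the following holds at every $\lambda\in\Lambda$. The map $\phi^\lambda$ fails to be $\Omega$-stable if and only if each disc neighborhood $D$ of $\lambda$ contains a point $\mu$ with $H^*(D,\{\mu\};\cA^\phi)\neq0$. This is false when $M$ is the $3$-torus.}

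\section{Attractor sheaves and recurrent components}\label{sec:sheaf}

Throughout, the time space $\T$ is $\Z$, $\Z^+$, $\R$ or $\R^+$, and phase spaces are nonempty compact Hausdorff spaces. The parameter space $\Lambda$ is any topological space unless stated otherwise. Manifolds are smooth and second countable, and may have boundary.

Cohomology means sheaf cohomology as in \cite{Bredon}. For $W$ locally closed, $\cF_W$ is the extension by zero of $\cF|_W$. If $\Lambda'$ is closed, then $H^*(\Lambda,\Lambda';\cF)=H^*(\Lambda;\cF_{\Lambda\smin\Lambda'})$.

\subsection{Parametrized dynamical systems}

We first recall some facts about a single system $\phi$ on $X$, cf.\ \cite{KMV,KV}. A set $U$ is an \emph{attracting neighborhood} if there is $T>0$ with $\phi_t(\cl U)\subset\Int U$ for all $t\ge T$. Equivalently, $\omega(U)\subset\Int U$. The \emph{attractor} $A=\omega(U)$ is the largest invariant subset of $\cl U$. Its \emph{dual repeller} $A^*$ consists of the points whose forward orbit misses $U$, or equivalently misses $\cl U$. The attractors form a lattice $\Att(\phi)$.

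The (chain) \emph{recurrent set} is $R(\phi)=\bigcap_{A}(A\cup A^*)$. Two of its points belong to the same \emph{recurrent component} if they lie in the same attractors. The set $\RC(\phi)$ of recurrent components has the quotient topology. It is ordered by $\xi\le\xi'$ if every attractor containing $\xi'$ contains $\xi$. Priestley duality and \cite[Thm.\ A]{KV} give the following.

\begin{proposition}\label{prop:KV}
The space $\RC(\phi)$ is compact, Hausdorff and totally disconnected. The map $A\mapsto\{\xi\mid\xi\subset A\}$ is a lattice isomorphism from $\Att(\phi)$ onto the clopen down-sets. It extends to an isomorphism from the Boolean ring generated by $\Att(\phi)$ onto $C(\RC(\phi),\Z_2)$.
\end{proposition}

A \emph{parametrized dynamical system}, or \emph{family}, is a continuous map $\phi\colon\T\times X\times\Lambda\to X$ such that every $\phi^\lambda=\phi(\cdot,\cdot,\lambda)$ is a dynamical system. Let $D_U$ be the set of $\lambda$ for which $U$ is an attracting neighborhood of $\phi^\lambda$. The next lemma is standard, cf.\ \cite[Sect.\ 5.1]{DKV}.

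\begin{lemma}\label{lem:cont}
The set $D_U$ is open. For $O\subset X$ open, so is $\{\lambda\in D_U\mid\omega_{\phi^\lambda}(U)\subset O\}$.
\end{lemma}

\begin{proof}
We have $\lambda\in D_U$ if and only if $\phi^\lambda([T,2T]\times\cl U)\subset\Int U$ for some $T>0$. For $\lambda\in D_U$, we have $\omega_{\phi^\lambda}(U)\subset O$ if and only if $\phi^\lambda_T(\cl U)\subset O$ for some $T>0$. Both conditions are open by compactness.
\end{proof}

The pairs $(\lambda,A)$ with $A\in\Att(\phi^\lambda)$ form an \'etal\'e space over $\Lambda$, whose sections are locally of the form $\lambda\mapsto\omega_{\phi^\lambda}(U)$. Let $\cS^\phi$ be its sheaf of sections. The \emph{attractor sheaf} $\cA^\phi$ is the sheafification of the presheaf that assigns to an open set $D$ the Boolean ring generated by the lattice $\cS^\phi(D)$. Its stalk at $\lambda$ is the Boolean ring generated by $\Att(\phi^\lambda)$, cf.\ \cite[Sects.\ 7, 8]{DKV}.

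Families $\phi$ on $X$ and $\psi$ on $Y$ are \emph{conjugate} if there are continuous maps $h\colon\Lambda\times X\to Y$ and $\tau\colon\Lambda\times\T\times X\to\T$ with
\[
h^\lambda\bigl(\phi^\lambda_t(x)\bigr)=\psi^\lambda_{\tau(\lambda,t,x)}\bigl(h^\lambda(x)\bigr),
\]
where each $h^\lambda$ is a homeomorphism and each $\tau(\lambda,\cdot,x)$ is an increasing bijection fixing $0$. A family is \emph{stable} at $\lambda$ if it is conjugate to a constant family over a neighborhood of $\lambda$. The remaining parameters form the set $\Bif(\phi)$.

In \cite{DKV} a conjugacy must also match connected components uniformly in $\lambda$. Omitting this condition can only make $\Bif(\phi)$ smaller, and it makes no difference in our examples, whose phase spaces are connected.

\subsection{The recurrent diagram}

\begin{definition}
Let $\cR(\phi)=\{(\lambda,x)\in\Lambda\times X\mid x\in R(\phi^\lambda)\}$. The \emph{recurrent diagram} is the set $\cC(\phi)$ of pairs $(\lambda,\xi)$ with $\xi\in\RC(\phi^\lambda)$, with the quotient topology from $\cR(\phi)$. Its projection to $\Lambda$ is denoted by $p$. For $U\subset X$ define $\chi_U\colon p^{-1}(D_U)\to\Z_2$ by $\chi_U(\lambda,\xi)=1$ if and only if $\xi\subset\omega_{\phi^\lambda}(U)$.
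\end{definition}

\begin{lemma}\label{lem:proper}
The functions $\chi_U$ are continuous. The map $p$ is closed, distinct points of a fiber have disjoint neighborhoods in $\cC(\phi)$, and $p^{-1}(\lambda)$ is homeomorphic to $\RC(\phi^\lambda)$.
\end{lemma}

\begin{proof}
For $\lambda\in D_U$, a recurrent point lies either in the attractor, and hence in $\Int U$, or in the dual repeller, and hence outside $\cl U$. The indicator function of $U$ is therefore continuous on the part of $\cR(\phi)$ over the open set $D_U$. It descends to $\chi_U$. These functions separate the points of each fiber, which gives the disjoint neighborhoods. The bijection $\RC(\phi^\lambda)\to p^{-1}(\lambda)$ is continuous from a compact space to a Hausdorff space, so it is a homeomorphism.

The projection $\Lambda\times X\to\Lambda$ is closed, so it remains to show that $\cR(\phi)$ is closed. Let $x\notin A\cup A^*$ for some $A\in\Att(\phi^{\lambda_0})$. Choose a closed attracting neighborhood $U$ of $A$ with $x\notin U$. Since $x\notin A^*$, there is $T>0$ with $\phi_T^{\lambda_0}(x)\in\Int U$. For $(\lambda,y)$ near $(\lambda_0,x)$ we still have $\lambda\in D_U$, $y\notin U$ and $\phi_T^\lambda(y)\in\Int U$. Thus $y$ lies neither in $\omega_{\phi^\lambda}(U)$ nor in its dual repeller.
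\end{proof}

We use proper base change in the following form \cite{Stacks}. Suppose that $p$ is a closed continuous map with compact fibers, and that distinct points of a fiber have disjoint neighborhoods. Then $(R^ip_*\cG)_\lambda\cong H^i(p^{-1}(\lambda);\cG)$ for every abelian sheaf $\cG$.

\begin{theorem}\label{thm:structure}
Let $\phi$ be a family over an arbitrary space $\Lambda$.
\begin{enumerate}
\item[(i)] $\cA^\phi\cong p_*\Z_2$ as sheaves of rings. The subsheaf $\cS^\phi$ corresponds to the functions whose restriction to every fiber is the indicator function of a down-set.
\item[(ii)] $H^*(\Lambda,\Lambda';\cA^\phi)\cong H^*(\cC(\phi),p^{-1}(\Lambda');\Z_2)$ for every $\Lambda'\subset\Lambda$. For $\Lambda'=\emptyset$ this is an isomorphism of rings.
\item[(iii)] The sets $\{f=1\}$, with $f\in\cA^\phi(D)$ and $D\subset\Lambda$ open, form a basis for the topology of $\cC(\phi)$.
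\end{enumerate}
\end{theorem}

\begin{proof}
A compact totally disconnected Hausdorff space has no higher cohomology. By Lemma \ref{lem:proper} and base change,
\begin{equation}\label{eq:stalks}
(p_*\Z_2)_\lambda=C(\RC(\phi^\lambda),\Z_2),\qquad R^ip_*\Z_2=0\quad\text{for }i>0.
\end{equation}
Send $\sigma\in\cS^\phi(D)$ to the indicator function of $\{(\lambda,\xi)\mid\xi\subset\sigma(\lambda)\}$. This function is locally of the form $\chi_U$, and is therefore continuous. We obtain a morphism of sheaves of lattices $\cS^\phi\to p_*\Z_2$, which extends to a morphism of sheaves of rings $\cA^\phi\to p_*\Z_2$. On stalks these are the maps of Proposition \ref{prop:KV}. This proves (i).

By \eqref{eq:stalks} and the Leray spectral sequence, the natural ring homomorphism $H^*(\Lambda;\cA^\phi)\to H^*(\cC(\phi);\Z_2)$ is an isomorphism. The restriction $p'\colon p^{-1}(\Lambda')\to\Lambda'$ also satisfies the hypotheses of base change. Hence $\cA^\phi|_{\Lambda'}\cong p'_*\Z_2$, and the same conclusion holds over $\Lambda'$. The five lemma gives (ii).

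For (iii), let $O$ be an open neighborhood of $c\in p^{-1}(\lambda)$. Choose a clopen subset of the fiber that contains $c$ and lies in $O$. By \eqref{eq:stalks} its indicator function extends to some $f\in\cA^\phi(D)$ with $\lambda\in D$. The set $p(\{f=1\}\smin O)$ is closed in $D$ and misses $\lambda$. After removing it from $D$ we have $c\in\{f=1\}\subset O$.
\end{proof}

By (iii) and Stone duality, the sheaf of rings $\cA^\phi$ determines $\cC(\phi)$. Indeed, $\cC(\phi)$ is the space of pairs consisting of a point $\lambda$ and a ring homomorphism $\cA^\phi_\lambda\to\Z_2$, with the basis described in (iii). In particular, $\cA^\phi$ is a constant sheaf of rings over an open set if and only if $p$ is a trivial bundle over that set.

\subsection{Conjugacy invariance}

\begin{theorem}\label{thm:CIT}
For families $\phi$ and $\psi$ over $\Lambda$ the following are equivalent.
\begin{enumerate}
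\item[(i)] $\cS^\phi$ and $\cS^\psi$ are isomorphic sheaves of lattices.
\item[(ii)] There is a continuous map $\cC(\phi)\to\cC(\psi)$ over $\Lambda$ which is an order isomorphism on every fiber.
\end{enumerate}
A map as in \emph{(ii)} is a homeomorphism. Both conditions hold if $\phi$ and $\psi$ are conjugate.
\end{theorem}

\begin{proof}
A map as in (ii) is a homeomorphism on each fiber. By Theorem \ref{thm:structure}(i) and \eqref{eq:stalks}, composition with it gives morphisms $\cA^\psi\to\cA^\phi$ and $\cS^\psi\to\cS^\phi$ which are bijective on stalks. This proves (i), and the map is a homeomorphism by Theorem \ref{thm:structure}(iii).

Conversely, an isomorphism as in (i) extends to $\cA^\phi\cong\cA^\psi$ and so induces a homeomorphism of the diagrams. It preserves the orders, since these are defined by the lattices.

For a conjugacy, each $h^\lambda$ identifies the attractors of $\phi^\lambda$ with those of $\psi^\lambda$, cf.\ \cite[Lemma 8.6]{DKV}, and likewise their dual repellers. Thus $(\lambda,x)\mapsto(\lambda,h^\lambda(x))$ maps $\cR(\phi)$ continuously to $\cR(\psi)$ and descends to a map as in (ii).
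\end{proof}

\begin{remark}
The last assertion does not need the Hausdorff property either, as long as the \'etal\'e spaces are defined. Let $\lambda_0\in D_U$ and $V=h^{\lambda_0}(U)$, and choose $T$ with $\phi^{\lambda_0}_T(\cl U)\subset\Int U$. The two implications
\[
x\in\cl U\ \Rightarrow\ h^\lambda(\phi^\lambda_T(x))\in\Int V,\qquad
h^\lambda(x)\in\cl V\ \Rightarrow\ \phi^\lambda_T(x)\in\Int U
\]
define an open subset of $\Lambda\times X$ containing $\{\lambda_0\}\times X$. By compactness they hold for all $x$ when $\lambda$ is near $\lambda_0$. Then $\phi_T^\lambda$ maps each of $U$ and $(h^\lambda)^{-1}(V)$ into the other, so these sets have the same omega-limit set. Hence $h^\lambda(\omega_{\phi^\lambda}(U))=\omega_{\psi^\lambda}(V)$. The bijection of \'etal\'e spaces induced by $h$ thus takes local sections to local sections, and is a homeomorphism.
\end{remark}

\section{Bifurcations and sheaf cohomology}\label{sec:bif}

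\begin{definition}
Let $\Bifr(\phi)$ be the set of parameters with no neighborhood on which $\cA^\phi$ is a constant sheaf of rings. Equivalently, these are the parameters near which $p$ is not a trivial bundle.
\end{definition}

This set is closed, and $\Bifr(\phi)\subset\Bif(\phi)$ by Theorem \ref{thm:CIT}. We prove the lower bounds for the smaller set.

A \emph{local system} is a locally constant sheaf of $\Z_2$-vector spaces. Recall that $(\Lambda,\Lambda')$ is acyclic in degree $k$ if $H^k(\Lambda,\Lambda';\cL)=0$ for all local systems $\cL$ on $\Lambda$. We call the pair \emph{acyclic} if this holds for all $k$.

Cohomology with coefficients in local systems is homotopy invariant on arbitrary spaces, by base change for the projections $Y\times[0,1]\to Y$. Hence the pair is acyclic if $\Lambda'\hookrightarrow\Lambda$ is a homotopy equivalence. Likewise $(\Lambda,\emptyset)$ is acyclic in positive degrees if $\Lambda$ is contractible. These two cases cover the hypotheses of \cite[Thms.\ 9.11, 9.14]{DKV}.

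\subsection{The size of the bifurcation set}

Hausdorff measures on a manifold are taken with respect to any Riemannian metric. We use two classical facts about a separable metric space $B$. If $\cH^{m+1}(B)=0$, then $\dim B\le m$ (Szpilrajn's theorem, \cite[Ch.\ VII]{HW}). Moreover, every sheaf on $B$ has zero cohomology in degrees above $\dim B$, cf.\ \cite[II.16]{Bredon}.

The first lemma is a known general position statement, cf.\ \cite{MRV}.

\begin{lemma}\label{lem:genpos}
Let $\Lambda$ be a connected $n$-manifold, $n\ge3$, and let $B$ be closed with $\cH^{n-2}(B)=0$. Then every local system on $\Lambda\smin B$ extends to $\Lambda$.
\end{lemma}

\begin{proof}
We show that $\Lambda\smin B$ is connected and that its inclusion in $\Lambda$ is an isomorphism on fundamental groups. Removing the boundary changes neither homotopy type, so we assume that $\partial\Lambda=\emptyset$. It suffices to deform a smooth map $f\colon D^j\to\Lambda$, with $j\in\{1,2\}$ and $f(\partial D^j)\cap B=\emptyset$, off $B$ relative to $\partial D^j$.

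Embed $\Lambda$ in $\R^s$ with tubular retraction $r$. Put $F(x,v)=r\bigl(f(x)+(1-|x|^2)v\bigr)$ for small $v\in\R^s$. For $|x|<1$ this map is a submersion. So $F^{-1}(B)$ is locally diffeomorphic to a subset of $B'\times\R^{j+s-n}$, where $B'\subset\R^n$ is $\cH^{n-2}$-null. Therefore $F^{-1}(B)$ is $\cH^{j+s-2}$-null, and hence $\cH^s$-null. Its projection to the $v$-variable has Lebesgue measure zero. For $v$ outside this projection, $F(\cdot,v)$ misses $B$.
\end{proof}

In the top degree a local system need not extend, and we use the following substitute.

\begin{lemma}\label{lem:top}
Let $W$ be open in an $n$-manifold $\Lambda$, $n\ge1$. Suppose that $H^n(\Lambda;E_W)=0$ for every constant sheaf $E$ of $\Z_2$-vector spaces. Then $H^n(\Lambda;\cL_W)=0$ for every local system $\cL$ on $W$.
\end{lemma}

\begin{proof}
We have $H^*(\Lambda;\cL_W)=H^*_\Phi(W;\cL)$, where the family of supports $\Phi$ consists of the subsets of $W$ that are closed in $\Lambda$, cf.\ \cite[II.10]{Bredon}. Give $\Lambda$ a metric in which closed bounded sets are compact, and triangulate $W$ by simplices of diameter at most $1$. Call a set of simplices \emph{admissible} if each compact subset of $\Lambda$ meets only finitely many of them.

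The union of an admissible set belongs to $\Phi$. Conversely, the simplices that meet a given $A\in\Phi$ form an admissible set. Indeed, those that also meet a compact set $K$ meet the compact subset $\{a\in A\mid d(a,K)\le1\}$ of $W$. It follows that $H^*_\Phi(W;\cL)=\varinjlim_{A\in\Phi}H^*(W,W\smin A;\cL)$ is computed by the simplicial cochains with admissible support.

Let $c=\sum_i\ell_i\sigma_i$ be such an $n$-cochain, where the $\sigma_i$ are distinct $n$-simplices and $\ell_i\in\cL(\sigma_i)$. Let $E$ be the vector space with basis $(e_i)$. By hypothesis, $\sum_ie_i\sigma_i=\delta a$ for an $E$-valued cochain $a$ with admissible support. Write $a=\sum_ie_ia_i$, where the $a_i$ are $\Z_2$-valued. Then $\delta a_i=\sigma_i$, and each $(n-1)$-simplex lies in the support of only finitely many $a_i$.

Consider the dual graph, whose vertices are the $n$-simplices and whose edges are the $(n-1)$-simplices. An edge contained in $\partial W$ has one free end. In the subgraph given by the support of $a_i$, the vertex $\sigma_i$ has odd degree and all other vertices have even degree. A walk in this subgraph that starts at $\sigma_i$ and repeats no edge can therefore be continued either forever or until it reaches a free end. Transporting $\ell_i$ along such a walk gives an $\cL$-valued cochain $b_i$, supported in the support of $a_i$, with $\delta b_i=\ell_i\sigma_i$. The sum $b=\sum_ib_i$ is finite on each simplex, has admissible support, and satisfies $\delta b=c$.
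\end{proof}

\begin{theorem}\label{thm:main}
Let $(\Lambda,\Lambda')$ be acyclic in degree $k$, and let $\phi$ be a family with $H^k(\Lambda,\Lambda';\cA^\phi)\ne0$. Then $B=\Bifr(\phi)$ is nonempty. If $\Lambda$ is an $n$-manifold, $\Lambda'$ is closed and $k\ge1$, then
\begin{enumerate}
\item[(i)] $\cH^{k-1}(B)>0$;
\item[(ii)] $\dim B\ge n-1$ if $k=n$.
\end{enumerate}
If $\phi$ is stable on $\Lambda'$, then $B\subset\Lambda\smin\Lambda'$.
\end{theorem}

\begin{proof}
If $B=\emptyset$, then $\cA^\phi$ is a local system, contrary to the hypotheses. This also proves (i) and (ii) for $k=1$. The last assertion follows from $B\subset\Bif(\phi)$.

Now let $\Lambda$ be an $n$-manifold and $k\ge2$. Necessarily $k\le n$. Passing to a component, we may assume that $\Lambda$ is connected. Put $W=\Lambda\smin(\Lambda'\cup B)$. For every sheaf $\cG$ on $\Lambda$ there is an exact sequence
\[
0\to\cG_W\to\cG_{\Lambda\smin\Lambda'}\to\cG_{B\smin\Lambda'}\to0 .
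\]
The last sheaf is supported on $B$. If $\dim B\le k-2$, its cohomology vanishes in degrees $k-1$ and $k$, and so
\begin{equation}\label{eq:remove}
H^k(\Lambda;\cG_W)\cong H^k(\Lambda,\Lambda';\cG).
\end{equation}

Suppose that $k=n$ and $\dim B\le n-2$. By \eqref{eq:remove} and acyclicity, $H^n(\Lambda;E_W)=0$ for all constant sheaves $E$. The sheaf $\cA^\phi|_W$ is a local system, so Lemma \ref{lem:top} gives $H^n(\Lambda;(\cA^\phi)_W)=0$. By \eqref{eq:remove} this contradicts the hypothesis. This proves (ii), and Szpilrajn's theorem gives (i) for $k=n$.

Suppose that $k\le n-1$ and $\cH^{k-1}(B)=0$. Then $\dim B\le k-2$ and $\cH^{n-2}(B)=0$. By Lemma \ref{lem:genpos} there is a local system $\cL$ on $\Lambda$ which agrees with $\cA^\phi$ off $B$. Applying \eqref{eq:remove} twice gives
\[
H^k(\Lambda,\Lambda';\cA^\phi)\cong H^k(\Lambda;\cL_W)\cong H^k(\Lambda,\Lambda';\cL)=0,
\]
again a contradiction.
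\end{proof}

\begin{remark}
The proof uses only that the sheaf is locally constant off the closed set $B$. The theorem therefore also holds for the free attractor sheaf of \cite{DKV}, with $B=\Bif(\phi)$.
\end{remark}

\subsection{Acyclicity is necessary}

\begin{theorem}\label{thm:necessary}
Let $\Lambda$ be a locally contractible, separable metric space of finite dimension, and let $\Lambda'$ be closed. The following are equivalent.
\begin{enumerate}
\item[(i)] The pair $(\Lambda,\Lambda')$ is acyclic.
\item[(ii)] Every family $\phi$ with $H^*(\Lambda,\Lambda';\cA^\phi)\ne0$ has a bifurcation point.
\item[(iii)] Every family $\phi$ of flows on the Hilbert cube with $H^*(\Lambda,\Lambda';\cA^\phi)\ne0$ has a bifurcation point.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:main} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Suppose that (i) fails. The components of $\Lambda$ are open, so we may assume that $\Lambda$ is connected. It then has a universal cover $\widetilde\Lambda$ and a countable fundamental group $\pi$, and local systems are $\Z_2[\pi]$-modules.

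Let $k\le\dim\Lambda$ be the largest degree in which the pair is not acyclic, and choose $\cL$ with $H^k(\Lambda,\Lambda';\cL)\ne0$. Write $\cL$ as a quotient of a free module $\Z_2[J]$, where $J$ is a free $\pi$-set. The kernel has no cohomology in degree $k+1$. Hence
\begin{equation}\label{eq:free}
H^k(\Lambda,\Lambda';\Z_2[J])\ne0 .
\end{equation}
A nonzero class is represented by a \v Cech cocycle on a countable cover. A section of a direct sum of sheaves locally involves only finitely many summands, so this cocycle involves only countably many orbits of $J$. Discarding the other orbits, and adding orbits if necessary, we may assume that $J$ is countably infinite.

On the Hilbert cube $Q=[0,1]^J$ consider the flow $\dot x_j=x_j(1-x_j)$, $j\in J$. The set $\{x_j\ge\frac12\}$ is an attracting neighborhood, with attractor $\{x_j=1\}$ and dual repeller $\{x_j=0\}$. So the recurrent components are the points of $\{0,1\}^J$. The flow commutes with the action of $\pi$ that permutes the coordinates. It therefore induces a fiberwise flow on the bundle $\widetilde\Lambda\times_\pi Q$ over $\Lambda$.

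The homeomorphism group of $Q$ is contractible \cite{Renz}, and a bundle with contractible structure group over a paracompact space is trivial \cite{Dold}. A trivialization turns the fiberwise flow into a family $\phi$ on $Q$. The local trivializations coming from $\widetilde\Lambda$ conjugate $\phi$ to a constant family, so $\Bif(\phi)=\emptyset$.

We have $\cC(\phi)=\widetilde\Lambda\times_\pi\{0,1\}^J$. By Theorem \ref{thm:structure}, $\cA^\phi$ is the local system $C(\{0,1\}^J,\Z_2)$. This module has a basis consisting of the square-free monomials in the coordinates $x_j$, and $\pi$ permutes these monomials and preserves their degrees. The monomials of degree one span a direct summand isomorphic to $\Z_2[J]$. By \eqref{eq:free}, $H^k(\Lambda,\Lambda';\cA^\phi)\ne0$, so (iii) fails.
\end{proof}

\section{Examples of multi-parameter bifurcations}\label{sec:examples}

In this section $\T=\R$. We show that the conclusions of Theorem \ref{thm:main} are optimal.

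\subsection{The transcritical bifurcation along a sphere}

\begin{lemma}\label{lem:scalar}
Let $\phi$ be a family of flows on a compact interval $I$, each with finitely many equilibria. Then $\cC(\phi)$ is the set of equilibria in $\Lambda\times I$, and $\Bifr(\phi)=\Bif(\phi)$.
\end{lemma}

\begin{proof}
If $x$ is not an equilibrium of $\phi^\lambda$, then the closed part of $I$ on the side of $x$ towards which $x$ moves is an attracting neighborhood. It shows that $x$ is not recurrent, and it separates the equilibria on the two sides of $x$. This proves the first claim.

Let $\lambda_0\notin\Bifr(\phi)$. Over a neighborhood $D$ of $\lambda_0$ the equilibria are continuous functions $e_0<\dots<e_r$, and $e_0$ and $e_r$ are the endpoints of $I$. After shrinking $D$, the direction of motion between $e_{i-1}$ and $e_i$ does not depend on $\lambda$. Put
\[
\Gamma_i(\lambda,t)=\phi^\lambda_t\Bigl(\tfrac12\bigl(e_{i-1}(\lambda)+e_i(\lambda)\bigr)\Bigr).
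\]
This function is monotone in $t$, and its limits as $t\to\pm\infty$ are continuous in $\lambda$. It therefore extends continuously to $D\times[-\infty,\infty]$. The formula $h^\lambda(\Gamma_i(\lambda,t))=\Gamma_i(\lambda_0,t)$ defines a conjugacy to the constant family.
\end{proof}

Together with Theorem \ref{thm:structure}, the lemma explains the values of $H^*(\Lambda,\Lambda';\cA^\phi)$ found in \cite[Sect.\ 10]{DKV}. For instance, the group $H^1\cong\Z_2^2$ of the pitchfork is the cohomology of a fork relative to the ends of its three prongs.

\begin{proposition}\label{prop:sphere}
Let $\Lambda$ be the closed unit $n$-ball, $\Lambda'$ a boundary point, and $1\le k\le n$. There is a polynomial family of flows on $[-1,1]$ such that $H^k(\Lambda,\Lambda';\cA^\phi)\ne0$ and $\Bif(\phi)$ is a round $(k-1)$-sphere.
\end{proposition}

\begin{proof}
Consider
\[
\dot x=(1-x^2)\,x\,\bigl(g(\lambda)-x\bigr),\qquad
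g(\lambda)=\tfrac12\Bigl(\sum_{i\le k}\lambda_i^2-\tfrac14\Bigr)^2+\tfrac12\sum_{i>k}\lambda_i^2 .
\]
We have $0\le g<1$ on $\Lambda$, and $\Sigma=g^{-1}(0)$ is a round $(k-1)$-sphere. By Lemma \ref{lem:scalar}, $\Bif(\phi)=\Sigma$ and $\cC(\phi)\cong\Lambda\sqcup\Lambda\sqcup(\Lambda\cup_\Sigma\Lambda)$. Theorem \ref{thm:structure} and the Mayer--Vietoris sequence give $H^k(\Lambda;\cA^\phi)\cong\widetilde H^{k-1}(\Sigma;\Z_2)\cong\Z_2$. Since $\Lambda'$ is a point, $H^k(\Lambda,\Lambda';\cA^\phi)$ maps onto this group.
\end{proof}

\subsection{Prescribing the recurrent diagram}

We regard $S^d$ as $\R^d\cup\{\infty\}$.

\begin{lemma}\label{lem:slow}
Let $b\colon\R^d\to[0,\infty)$ be smooth, with $b(z)=1$ for $|z|\ge2$. Suppose that its zero set $Z$ is a totally disconnected subset of the unit sphere. Then $\dot z=-b(z)z$ defines a smooth flow on $S^d$, whose recurrent components are the points of $\{0,\infty\}\cup Z$.
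\end{lemma}

\begin{proof}
In the coordinate $w=z/|z|^2$ the equation is $\dot w=w$ near $\infty$, so the flow is smooth. The ball $U_0=\{|z|\le\frac12\}$ is an attracting neighborhood, with attractor $\{0\}$ and dual repeller $\{\infty\}\cup[1,\infty)Z$. The ball $\{|z|\le2\}$ has attractor $\{0\}\cup[0,1]Z$ and dual repeller $\{\infty\}$. Hence the recurrent set is the set of equilibria $\{0,\infty\}\cup Z$, and $0$ and $\infty$ are components.

Let $K\subset Z$ be clopen. Choose a closed neighborhood $O$ of $K$ in the unit sphere with $O\cap Z=K$. Then $U_0\cup[0,2]O$ is an attracting neighborhood with attractor $\{0\}\cup[0,1]K$. These attractors separate the points of $Z$.
\end{proof}

Up to two trivial sheets, Lemma \ref{lem:proper} is the only restriction on the recurrent diagram.

\begin{proposition}\label{prop:realize}
Let $\Lambda\subset\R^s$ be compact, let $K$ be a compact metric space, and let $r\colon K\to\Lambda$ be continuous with totally disconnected fibers. There is a family of flows on a sphere, depending smoothly on $\lambda$, with $\cC(\phi)\cong\Lambda\sqcup\Lambda\sqcup K$ over $\Lambda$.
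\end{proposition}

\begin{proof}
By Hurewicz's theorem $\dim K\le\dim\Lambda$, so there is an embedding $e$ of $K$ in the unit sphere of some $\R^d$, cf.\ \cite[Chs.\ V, VI]{HW}. Choose a smooth function $b\ge0$ on $\R^s\times\R^d$ that equals $1$ for $|z|\ge2$ and has zero set $\{(r(y),e(y))\mid y\in K\}$. Apply Lemma \ref{lem:slow} to $\dot z=-b(\lambda,z)z$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main}(i) does not extend from manifolds to polyhedra. Let $Y$ be the Poincar\'e homology sphere with an open ball removed. Its universal cover $\widetilde Y$ is $S^3$ with $120$ open balls removed. The suspension $\Lambda$ of $Y$ is contractible, while the suspension $K$ of $\widetilde Y$ has $H^3(K;\Z_2)\ne0$. Proposition \ref{prop:realize} gives a family with $H^3(\Lambda;\cA^\phi)\ne0$ for which $\Bifr(\phi)$ consists of the two suspension points.
\end{remark}

\subsection{Bifurcation along a wild Cantor set}

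Let $G$ be the alternating group on five letters. Every element of $G$ is a commutator. By a \emph{$G$-cover} we mean a principal $G$-bundle, not necessarily connected. A $G$-cover of $N\times\partial D^2$ is \emph{meridional} if it is pulled back from $\partial D^2$.

\begin{lemma}\label{lem:bing}
Let $V=S^1\times D^2$ and $\varepsilon>0$, and fix a meridional $G$-cover of $\partial V$. There are disjoint solid tori $V_1,\dots,V_m\subset\Int V$ of diameter less than $\varepsilon$, with $m\ge2$ and with parametrizations by $S^1\times D^2$, such that the cover extends over $V\smin\bigcup_i\Int V_i$ and the extension is meridional on every $\partial V_i$.
\end{lemma}

\begin{proof}
Let $g\in G$ be the monodromy around $\partial D^2$. Place $V$ in $S^3$ as a standard solid torus, so that $S^1\times\{\mathrm{pt}\}\subset\partial V$ bounds a disc outside $V$. Let $V_1,V_2\subset\Int V$ be the untwisted Bing double, parametrized with zero framings.

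In $S^3$ the tori $V_1$ and $V_2$ form an unlink, and together with a meridian of $V$ they form the Borromean rings. The group of the unlink is thus free on two generators whose commutator is the meridian of $V$. The longitudes of $V$, $V_1$ and $V_2$ are trivial in this group. Write $g=[g_1,g_2]$ and send the generators to $g_1$ and $g_2$. The resulting $G$-cover extends the given one and is meridional on $\partial V_1$ and $\partial V_2$.

This step can be repeated in each $V_i$. By Bing's shrinking lemma \cite{Bing}, for some $r\ge1$ there is a homeomorphism of $V$, equal to the identity on $\partial V$, which takes all $2^r$ tori of the $r$-th iterated double to sets of diameter less than $\varepsilon$. Transport the tori and the cover by this homeomorphism.
\end{proof}

Fix $n\ge3$ and an element $g\ne1$ of $G$. Embed the torus $N=(S^1)^{n-2}$ smoothly in the equator $S^{n-1}\subset S^n$. Let $V_0=N\times D^2$ be a tubular neighborhood, framed by the normal of $N$ in the equator and the normal of the equator. Put $E=S^n\smin\Int V_0$. The linking number with $N$, followed by $1\mapsto g$, defines a $G$-cover of $E$. This cover is meridional on $\partial V_0$, because a parallel copy of $N$ lies in an open hemisphere.

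\begin{lemma}\label{lem:cantor}
There is a Cantor set $B\subset\Int V_0$ such that this cover extends to $S^n\smin B$.
\end{lemma}

\begin{proof}
Call an embedded copy of $(S^1)^{n-2}\times D^2$ a \emph{tube}, and suppose that a meridional cover of its boundary is given. Apply Lemma \ref{lem:bing} to the product of the first circle factor with $D^2$, and multiply the result by the other circle factors. The cover then extends to the complement of finitely many smaller tubes, and it is meridional on their boundaries. On each smaller tube, the first circle coordinate and the disc coordinate of the original tube vary by less than $\varepsilon$. The other circle coordinates are unchanged.

Repeat this in the new tubes with the second circle factor, and so on. After $n-2$ steps all coordinates of the original tube vary by less than $\varepsilon$ on each tube obtained. By uniform continuity, these tubes can be made as small in $S^n$ as we wish.

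Iterating, we obtain compact sets $V_0=P_0\supset P_1\supset\cdots$ with $P_{i+1}\subset\Int P_i$, and compatible extensions of the cover to the sets $S^n\smin\Int P_i$. For $i\ge1$ the set $P_i$ is a finite disjoint union of tubes of diameter less than $1/i$, and each tube contains at least two tubes of the next stage. Take $B=\bigcap_iP_i$.
\end{proof}

Let $\cL$ be the local system on $S^n\smin B$ associated with this cover and the permutation module $\Z_2^5$. Choose a round closed ball $\Lambda\subset S^n$ with $V_0$ in its interior, and put $\Lambda_0=\Lambda\smin B$.

\begin{lemma}\label{lem:twisted}
$H^k(\Lambda;\cL_{\Lambda_0})\ne0$ for $2\le k\le n-1$.
\end{lemma}

\begin{proof}
Let $m=n-k$, and let $K\subset E$ be the closed ball complementary to $\Lambda$. Poincar\'e--Lefschetz duality and excision give
\[
H^k(\Lambda;\cL_{\Lambda_0})=H^k_c(\Lambda_0;\cL)\cong H_m(\Lambda_0,\partial\Lambda;\cL)\cong H_m(S^n\smin B,K;\cL).
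\]
For $m=1$ the last group maps onto the kernel of $\Z_2^5=H_0(K;\cL)\to H_0(S^n\smin B;\cL)$. This kernel contains $v+gv$ for every $v$, so it is nonzero.

For $2\le m\le n-2$ we must show that $H_m(S^n\smin B;\cL)\ne0$. The monodromy on $E$ lies in the cyclic group generated by $g$, so $g$ acts as an automorphism of $\cL|_E$. We compare its actions on the homology of $E$ and of $\partial V_0$.

The space $S^n\smin N\simeq E$ is the union of the two closed hemispheres with $N$ removed. These are contractible and meet in $S^{n-1}\smin N$. The Mayer--Vietoris sequence and Alexander duality give $g$-equivariant isomorphisms
\[
H_m(E;\cL)\cong H_{m-1}(S^{n-1}\smin N;\Z_2)\otimes\Z_2^5\cong H^{n-1-m}(N;\Z_2)\otimes\Z_2^5 .
\]
Since $1\le n-1-m\le n-3$, the first factor on the right is nonzero. Thus $g$ acts nontrivially on $H_m(E;\cL)$.

On $\partial V_0=N\times S^1$ the system is pulled back from the circle. Hence
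\[
H_*(\partial V_0;\cL)\cong H_*(N;\Z_2)\otimes\bigl(\operatorname{coker}(1+g)\oplus\ker(1+g)\bigr),
\]
and $g$ acts trivially on this group. So there is a class $a\in H_m(E;\cL)$ that does not come from $\partial V_0$. In the exact sequence
\[
H_m(\partial V_0;\cL)\to H_m(E;\cL)\oplus H_m(V_0\smin B;\cL)\to H_m(S^n\smin B;\cL)
\]
the element $(a,0)$ has nonzero image.
\end{proof}

\begin{theorem}\label{thm:wild}
Let $\Lambda$ be a closed $n$-ball, $n\ge3$, and $\Lambda'$ a boundary point. There is a $C^\infty$ family $\phi$ of flows on a sphere, each with at most seven recurrent components, such that $\Bif(\phi)=\Bifr(\phi)$ is a Cantor set in the interior of $\Lambda$ and
\[
H^k(\Lambda,\Lambda';\cA^\phi)\ne0\qquad\text{for all }1\le k\le n-1 .
\]
\end{theorem}

\begin{proof}
Take $\Lambda$, $B$ and $\cL$ as above. The $G$-cover and the permutation representation on $\R^5$ define a smooth Euclidean vector bundle over $\Lambda_0$. Embed it smoothly and isometrically in a trivial bundle $\Lambda_0\times\R^d$. We obtain for each $\lambda\in\Lambda_0$ an unordered orthonormal set $\{e_1(\lambda),\dots,e_5(\lambda)\}\subset\R^d$. These vectors are locally smooth in $\lambda$ and are permuted by the monodromy of the cover.

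Let $\beta\colon[0,\infty)\to[0,1]$ be smooth, zero only at $0$, and equal to $1$ on $[1,\infty)$. For $\lambda\in\Lambda_0$ define a vector field on $S^d$ by
\[
v(\lambda,z)=-\prod_{j=1}^5\beta\bigl(|z-e_j(\lambda)|^2\bigr)\,z .
\]
Choose smooth functions $\rho_i\ge0$ with compact supports in $\Lambda_0$ whose positivity sets cover $\Lambda_0$. Scale them so that the $C^i$ norms of $\rho_i$ and of $\rho_iv$ are at most $2^{-i}$, and put $\rho=\sum_i\rho_i$. Then $\rho v$, extended by zero over $B$, is smooth on $\Lambda\times S^d$. Let $\phi$ be the family it generates.

Near $\lambda_0\in\Lambda_0$ there is a smooth map $O$ into the orthogonal group with $O(\lambda)e_j(\lambda)=e_j(\lambda_0)$ for all $j$. Together with $\tau=t\rho(\lambda)/\rho(\lambda_0)$ it conjugates $\phi$ to a constant family. By Lemma \ref{lem:slow}, the recurrent components for $\lambda\in\Lambda_0$ are the seven points $0,\infty,e_1(\lambda),\dots,e_5(\lambda)$. For $\lambda\in B$ every point is an equilibrium, and $S^d$ is the only recurrent component. Since $B$ is nowhere dense, $\Bif(\phi)=\Bifr(\phi)=B$.

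Evaluation at the recurrent component containing $0$ defines a morphism $\cA^\phi=p_*\Z_2\to\Z_2$, which is split by the constant functions. Its kernel has zero stalks on $B$ and restricts to $\Z_2\oplus\cL$ on $\Lambda_0$. Therefore
\[
\cA^\phi\cong\Z_2\oplus(\Z_2)_{\Lambda_0}\oplus\cL_{\Lambda_0}.
\]
The second summand has $H^1=H^1(\Lambda,B;\Z_2)\ne0$, because $B$ is disconnected. By Lemma \ref{lem:twisted} the third summand has nonzero cohomology in the degrees $2,\dots,n-1$. Finally, $H^k(\Lambda,\Lambda';\cA^\phi)$ maps onto $H^k(\Lambda;\cA^\phi)$ for $k\ge1$.
\end{proof}

Both this family and the family of Proposition \ref{prop:sphere} satisfy all hypotheses of \cite[Thm.\ 9.14]{DKV}. With Theorem \ref{thm:main} they settle the question for $1\le k\le n$. The least possible Hausdorff dimension of the bifurcation set is $k-1$. Its least possible covering dimension is $n-1$ if $k=n$, and $0$ otherwise.

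\section{Bifurcations detected by sheaf cohomology}\label{sec:converse}

\subsection{A necessary and sufficient condition}

\begin{proposition}\label{prop:local}
Let $\Lambda$ be contractible. Then $\Bifr(\phi)\ne\emptyset$ if and only if $H^*(\Lambda,\{\mu\};\cA^\phi)\ne0$ for some $\mu\in\Lambda$. In that case $\mu$ can be chosen so that $H^0$ or $H^1$ is nonzero.
\end{proposition}

\begin{proof}
One direction is Theorem \ref{thm:main}. Suppose that $H^0$ and $H^1$ vanish for every $\mu$. By the exact sequence of the pair, all the ring homomorphisms $\cA^\phi(\Lambda)\to\cA^\phi_\mu$ are bijective. Hence $\cA^\phi$ is the constant sheaf with stalk $\cA^\phi(\Lambda)$.
\end{proof}

Now let $\Lambda$ be a manifold, and apply the proposition to the restrictions of $\phi$ to discs. We find that $\lambda\in\Bifr(\phi)$ if and only if every disc neighborhood $D$ of $\lambda$ contains a point $\mu$ with $H^*(D,\{\mu\};\cA^\phi)\ne0$. For the scalar flows of Lemma \ref{lem:scalar}, the cohomology therefore detects every bifurcation.

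\subsection{Generic families of diffeomorphisms}

Let $M$ be a closed manifold and $\T=\Z$. We use the following known results in the $C^1$ topology.
\begin{enumerate}
\item[(a)] A diffeomorphism $f$ is $\Omega$-stable if and only if it satisfies Axiom A and has no cycles \cite{Smale,Palis}. This condition is open. For such $f$ there are closed sets $\emptyset=U_0\subset\dots\subset U_r=M$ such that, for all $g$ near $f$, we have $g(U_i)\subset\Int U_i$ and the largest $g$-invariant subset of $U_i\smin U_{i-1}$ is nonempty, compact and transitive, cf.\ \cite{Shub}.
\item[(b)] If $f$ is not $\Omega$-stable, then it is a limit of diffeomorphisms with a nonhyperbolic periodic orbit \cite{Aoki,Hayashi}.
\item[(c)] A sufficiently small change of the derivative along a periodic orbit is realized by a small perturbation which preserves the orbit and is linear near it in exponential charts \cite{Franks}.
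\end{enumerate}

A path $(g_s)_{0\le s\le1}$ in $\Diff(M)$ \emph{splits a sink} if there is a closed set $U$ with the following properties: $g_s(U)\subset\Int U$ for all $s$, the set $\omega_{g_0}(U)$ is a single hyperbolic periodic sink, and $U$ contains two hyperbolic periodic sinks of $g_1$. The path is \emph{splitting} if $(g_s)$ or $(g_s^{-1})$ splits a sink. By Lemma \ref{lem:cont} and the persistence of hyperbolic sinks, this is an open condition on the path.

The next lemma adapts the classical way of producing sinks and sources on surfaces, cf.\ \cite{Mane82}.

\begin{lemma}\label{lem:split}
Let $1\le\dim M\le2$, and suppose that $f$ is not $\Omega$-stable. Then every open neighborhood $\mathcal U$ of $f$ contains a splitting path.
\end{lemma}

\begin{proof}
By (b), some $g\in\mathcal U$ has a periodic point $x$ with a multiplier of modulus one. There are at most two multipliers. Passing to inverses if necessary, we may assume that all of them have modulus at most one. By (c) we may further assume that, in a chart centered at $x$, the return map is a linear map $L$ of spectral radius one with a root of unity as an eigenvalue.

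Let $\beta$ be a bump function in this chart which equals $1$ near $0$ and has small support. For $\varepsilon>0$ and $0<\eta\le1$ put
\[
g_s=g\circ h_s,\qquad h_s(z)=z-\varepsilon\bigl(\beta(z)-s\beta(z/\eta)\bigr)z .
\]
The $C^1$ distance from $h_s$ to the identity is $O(\varepsilon)$, uniformly in $s$ and $\eta$. Fix $\varepsilon$ so small that all $g_s$ lie in $\mathcal U$.

The map $g_0$ does not depend on $\eta$, and its return map near $x$ is $(1-\varepsilon)L$. So the orbit of $x$ is a hyperbolic sink. Choose a closed neighborhood $U$ of this orbit with $g_0(U)\subset\Int U$ and with $\omega_{g_0}(U)$ equal to the orbit. The $C^0$ distance from $g_s$ to $g_0$ is $O(\eta)$. Hence for small $\eta$ we have $g_s(U)\subset\Int U$ for all $s$.

Near the orbit of $x$ we have $g_1=g$. Since $L$ has a root of unity as an eigenvalue, $g_1$ has infinitely many periodic orbits in $\Int U$ whose derivatives over a period are powers of $L$. Choose two of them and a point on each. Prolong the path by composing with contractions of the same form as $h_0$, centered at these two points, whose strength increases from zero to a small positive value. The path stays in $\mathcal U$, the inclusion $g_s(U)\subset\Int U$ persists, and the two orbits become hyperbolic sinks.
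\end{proof}

\begin{theorem}\label{thm:generic}
Let $M$ be a closed manifold of dimension $1$ or $2$, and let $\Lambda$ be a compact manifold of positive dimension. For a residual set of families $\phi\in C(\Lambda,\Diff(M))$,
\[
\Bifr(\phi)=\{\lambda\in\Lambda\mid\phi^\lambda\text{ is not $\Omega$-stable}\}.
\]
When $M$ is the $3$-torus, this equality fails on a nonempty open set of families.
\end{theorem}

\begin{proof}
Suppose that $\phi^{\lambda_0}$ is $\Omega$-stable. By (a), for $\lambda$ near $\lambda_0$ the map $\phi^\lambda$ has exactly $r$ recurrent components, with indicator functions $\chi_{U_i}+\chi_{U_{i-1}}$. So $\cA^\phi$ is constant near $\lambda_0$. This proves the inclusion $\subset$ for every family.

Next suppose that $s\mapsto\phi^{\gamma(s)}$ is splitting for some path $\gamma$ in an open set $O$. We claim that $\cA^\phi$ is not a constant sheaf of rings on $O$. A diffeomorphism and its inverse have the same recurrent components, so by Theorem \ref{thm:structure} we may assume that the path splits a sink. Then $\chi_U$ is a section of $\cA^\phi$ along $\gamma$. At $\gamma(0)$ it is the indicator function of one component, and so is a minimal nonzero idempotent. At $\gamma(1)$ it equals $1$ on at least two components, and so is not minimal. This cannot happen in a constant sheaf of rings, and the claim follows.

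Choose countably many pairs $K\subset O$ in $\Lambda$, with $K$ compact and $O$ open, such that every point lies in $K$ for pairs with arbitrarily small $O$. Let $\mathcal G(K,O)$ be the set of families which either are $\Omega$-stable at every point of $K$, or are splitting along some path in $O$. This set is open.

To see that it is dense, let $\phi^{\lambda_1}$ fail to be $\Omega$-stable for some $\lambda_1\in K$. Let $\mathcal U$ be a small neighborhood of $\phi^{\lambda_1}$ which is convex in a chart of $\Diff(M)$. By Lemma \ref{lem:split} it contains a splitting path $(g_s)$. Choose an open set $O'\subset O$ containing $\lambda_1$ on which $\phi$ takes values in $\mathcal U$, and an embedded arc $\gamma$ in $O'$. There are continuous functions $\sigma,\theta\colon\Lambda\to[0,1]$ such that $\sigma(\gamma(s))=s$, $\theta=1$ on $\gamma$, and $\theta$ is supported in $O'$. On $O'$ replace $\phi^\lambda$ by
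\[
(1-\theta(\lambda))\,\phi^\lambda+\theta(\lambda)\,g_{\sigma(\lambda)},
\]
computed in the chart. The new family is close to $\phi$ and belongs to $\mathcal G(K,O)$.

The space of families is completely metrizable, so the intersection of the sets $\mathcal G(K,O)$ is residual. Let $\phi$ belong to it, and suppose that $\phi^\lambda$ is not $\Omega$-stable. Then every neighborhood of $\lambda$ contains a path along which $\phi$ is splitting. By the claim, $\lambda\in\Bifr(\phi)$.

Finally, Ma\~n\'e \cite{Mane78} constructed a nonempty open set of transitive diffeomorphisms of the $3$-torus which are not Anosov. By (a), none of them is $\Omega$-stable. Each has a single recurrent component, so every family with values in this set has $\cA^\phi=\Z_2$ and $\Bifr(\phi)=\emptyset$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Aoki} N.~Aoki, The set of Axiom A diffeomorphisms with no cycles, \emph{Bol. Soc. Brasil. Mat.} 23 (1992), 21--65.

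\bibitem{Bing} R.~H.~Bing, A homeomorphism between the 3-sphere and the sum of two solid horned spheres, \emph{Ann. of Math.} 56 (1952), 354--362.

\bibitem{Blank} W.~A.~Blankinship, Generalization of a construction of Antoine, \emph{Ann. of Math.} 53 (1951), 276--297.

\bibitem{Bredon} G.~E.~Bredon, \emph{Sheaf Theory}, 2nd ed., Springer, 1997.

\bibitem{Brun} L.~Brunswic, On branched coverings of singular $(G,X)$-manifolds, arXiv:2010.10610.

\bibitem{Conley} C.~Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS 38, Amer. Math. Soc., 1978.

\bibitem{Dold} A.~Dold, Partitions of unity in the theory of fibrations, \emph{Ann. of Math.} 78 (1963), 223--255.

\bibitem{DKV} K.~A.~Dowling, W.~D.~Kalies and R.~C.~A.~M.~Vandervorst, Continuation sheaves in dynamics: sheaf cohomology and bifurcation, arXiv:2102.02198.

\bibitem{Franks} J.~Franks, Necessary conditions for stability of diffeomorphisms, \emph{Trans. Amer. Math. Soc.} 158 (1971), 301--308.

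\bibitem{Hayashi} S.~Hayashi, Diffeomorphisms in $\mathcal F^1(M)$ satisfy Axiom A, \emph{Ergodic Theory Dynam. Systems} 12 (1992), 233--253.

\bibitem{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension Theory}, Princeton Univ. Press, 1941.

\bibitem{KMV} W.~D.~Kalies, K.~Mischaikow and R.~C.~A.~M.~Vandervorst, Lattice structures for attractors I, \emph{J. Comput. Dyn.} 1 (2014), 307--338.

\bibitem{KV} W.~D.~Kalies and R.~C.~A.~M.~Vandervorst, Priestley duality and representations of recurrent dynamics, arXiv:2407.14359.

\bibitem{KW} W.~D.~Kalies and T.~Wehbe, Compositionality of global dynamics in product and skew-product systems, arXiv:2606.30925.

\bibitem{Mane78} R.~Ma\~n\'e, Contributions to the stability conjecture, \emph{Topology} 17 (1978), 383--396.

\bibitem{Mane82} R.~Ma\~n\'e, An ergodic closing lemma, \emph{Ann. of Math.} 116 (1982), 503--540.

\bibitem{MRV} O.~Martio, S.~Rickman and J.~V\"ais\"al\"a, Topological and metric properties of quasiregular mappings, \emph{Ann. Acad. Sci. Fenn. Ser. A I} 488 (1971).

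\bibitem{Mont} J.~T.~Montgomery, Cohomology of isolated invariant sets under perturbation, \emph{J. Differential Equations} 13 (1973), 257--299.

\bibitem{Palis} J.~Palis, On the $C^1$ $\Omega$-stability conjecture, \emph{Publ. Math. IH\'ES} 66 (1987), 211--215.

\bibitem{Pej} J.~Pejsachowicz, Bifurcation of Fredholm maps II; the dimension of the set of bifurcation points, arXiv:1005.3246.

\bibitem{Renz} P.~L.~Renz, The contractibility of the homeomorphism group of some product spaces by Wong's method, \emph{Math. Scand.} 28 (1971), 182--188.

\bibitem{Shub} M.~Shub, \emph{Global Stability of Dynamical Systems}, Springer, 1987.

\bibitem{SW} R.~Skiba and N.~Waterstraat, The index bundle and multiparameter bifurcation for discrete dynamical systems, arXiv:1612.05837.

\bibitem{Smale} S.~Smale, The $\Omega$-stability theorem, in \emph{Global Analysis}, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 289--297.

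\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, chapter ``Cohomology of Sheaves'', section ``Proper base change in topology''.

\end{thebibliography}

\end{document}
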